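\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\tcl}{\operatorname{tcl}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Sandpile Transience on General Graphs:\\ Characterization and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

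\begin{abstract}
The transience class of an Abelian sandpile is the largest number of grains
that an adversary can add to the empty configuration without making it
recurrent. Babai and Gorodezky asked which graphs have a polynomially bounded
transience class. We answer this question and determine the complexity of
computing the transience class. A family of planar graphs with bounded degrees
and faces has polynomial transience if and only if every two vertices are
joined by a path whose effective resistance to the sink is $\Omega(1/\log m)$,
where $m$ is the number of edges. For arbitrary multigraphs we give a necessary
and sufficient condition in terms of edge lengths and effective resistances.
Deciding whether the transience class reaches a given value is NP-complete,
even for planar graphs whose non-sink vertices have degree at most three. On
general multigraphs it is NP-hard to approximate within a factor $m^c$, for
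some $c>0$. In contrast, an electrical formula is accurate to a factor
$2+o(1)$, whatever the degrees, if random walks take much longer than $\log m$
steps to reach the sink.
\end{abstract}

\section{Introduction}

A system displays \emph{self-organized criticality} if slow driving alone
carries it into a critical steady state~\cite{BTW87}. Dhar's \emph{Abelian
sandpile model}~\cite{Dha90} is the standard mathematical example. It is played
on a multigraph $G$ with a distinguished sink, whose other vertices we call
\emph{sites}. A site holding at least as many grains as it has edges
\emph{topples} by sending one grain along each edge, and grains that reach the
sink disappear. One drives the system by adding a grain, toppling until every
site is stable, and repeating. After an initial period the process enters the
set of \emph{recurrent} configurations, which supports the steady state and is
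never left again.

The worst-case length of this initial period is the \emph{transience class}
$\tcl(G)$. It can be exponential in the size of the graph, and then the steady
state says little about what one observes. Babai and Gorodezky~\cite{BG07}
showed that it is $O(n^{30})$ on the $n\times n$ grid. Choure and
Vishwanathan~\cite{CV12} lowered the exponent to $7$. Durfee, Fahrbach, Gao,
and Xiao~\cite{DFGX18} proved that the correct exponent is $4$, and that it is
$3d-2$ in $d$ dimensions.

Much less is known away from grids. For graphs of bounded degree, Choure and
Vishwanathan~\cite{CV12} approximated $\tcl(G)$ within a constant factor by
solving for voltages. They later gave sufficient conditions for a polynomial
bound, which include polynomial volume growth and a mean value
property~\cite{CV15}. This leaves two basic problems.

\begin{question}
Which graphs have a polynomially bounded transience class? How accurately can
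the transience class be computed in polynomial time?
\end{question}

\noindent
The first problem goes back to~\cite{BG07}. The authors of~\cite{DFGX18}
return to it and suggest that effective resistance could support a theory of
transience, much as conductance supports the theory of mixing times.

\subsection{Results}

Throughout, $m$ is the number of edges counted with multiplicity, and
polynomial means polynomial in $m$. The \emph{capacity} $\Cp(A)$ of a set $A$
of sites is the reciprocal of the effective resistance between $A$ and the
sink. Edges between two sites are \emph{inner} edges, and all paths use inner
edges only. For planar graphs the answer to the first problem is given by
\[
  \kappa(G)=\max_{v,w}\ \min\{\Cp(\gamma):\gamma\text{ is a path from $v$ to $w$}\}.
\]

\begin{theorem}\label{thm:planar}
Suppose that $G$, including its sink, is drawn in the plane, that every site
has degree at most $d$, and that every face has length at most $q$. Then
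\[
  \frac{\kappa(G)}{800d^4}-1-\log m\;\le\;\log(\tcl(G)+1)\;\le\;8q\,\kappa(G)+10\log m .
\]
Thus a family with bounded $d$ and $q$ has polynomial transience if and only if
$\kappa(G)=O(\log m)$.
\end{theorem}

On the grid, any site can be joined to the center through $O(\log n)$ squares
whose distance to the boundary is at least their side length. Each such square
has bounded capacity, so the theorem recovers the polynomial bound
of~\cite{BG07}.

On general graphs single paths no longer suffice. Call an assignment $\ell$ of
nonnegative lengths to the inner edges \emph{admissible} if
\[
  \sum_{e\subseteq A}\sinh^2\ell(e)\le\Cp(A)\qquad\text{for every set $A$ of sites},
\]
where the sum is over edges with both ends in $A$. Let $\Lambda(G)$ be the
largest diameter of the set of sites under admissible lengths. Dually, a
\emph{routing} from $v$ to $w$ is a unit flow $\theta$ from $v$ to $w$ on the
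inner edges, together with a partition of these edges into classes $E_i$. Its
\emph{cost} is $\sum_i\big(\Cp(A_i)\sum_{e\in E_i}\theta(e)^2\big)^{1/2}$,
where $A_i$ is the set of endpoints of $E_i$. Let $\Gamma(G)$ be the maximum,
over pairs of sites, of the least cost of a routing.

\begin{theorem}\label{thm:general}
For every multigraph $G$,
\[
  \frac{e^{\Lambda(G)/8}}{2m}\;\le\;\tcl(G)+1\;\le\;3m^2e^{2\Lambda(G)} .
\]
Thus a family has polynomial transience if and only if $\Lambda(G)=O(\log m)$.
Moreover $\Lambda(G)\le\Gamma(G)$, and $\Gamma(G)\le 8d(\Lambda(G)+1)$ if every
site has degree at most $d$.
\end{theorem}

One length function therefore certifies slow transience, as a sparse cut does
for mixing. Routings certify fast transience, as multicommodity flows do for
mixing~\cite{Sin92}.

\begin{corollary}\label{cor:general}
Polynomial transience is preserved by deleting edges at the sink (keeping at
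least one) and by changing edge multiplicities by bounded factors. If the sink
has degree $k$ and all effective resistances in the graph of inner edges are at
most $R$, then $\tcl(G)\le 3m^2e^{2\sqrt{kR}}$.
\end{corollary}

\noindent
In the first assertion, a polynomial bound refers to the size of the original
graph.

We turn to the second problem. Schulz~\cite{Sch07} gave an NP-complete problem
about sandpiles, but we know of no earlier hardness result for the transience
class. Write $\tcl_1(G)$ for the variant in which all grains must be added at
one site, and $V$ for the set of sites.

\begin{theorem}\label{thm:npc}
Deciding whether $\tcl(G)\ge k$, with $k$ given in binary, is NP-complete. This
holds even for simple planar graphs whose sites have degree at most $3$.
\end{theorem}

\begin{theorem}\label{thm:inapprox}
There is a constant $c>0$ such that it is NP-hard to approximate $\tcl(G)$
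within a factor $m^c$. Moreover $\tcl(G)\le|V|\tcl_1(G)$ for all $G$, and there
are arbitrarily large multigraphs with $\tcl(G)\ge|V|\tcl_1(G)/15$.
\end{theorem}

So the constant-factor approximation of~\cite{CV12} can neither be made exact
nor extended to all multigraphs, unless $\mathrm{P}=\mathrm{NP}$. The graphs in
Theorem~\ref{thm:inapprox} lose sand very quickly, and this is unavoidable. Let
$g$ be the inverse of the reduced Laplacian, and let $T(w)$ be the expected
time for a random walk from $w$ to reach the sink.

\begin{theorem}\label{thm:electric}
Let $\Phi=\max_{v,w}T(w)/g(v,w)$, and let $w$ belong to a maximizing pair. Then
\[
  \Phi\cdot\max\left\{\frac1{2m^2},\ \frac12-\frac12\sqrt{\frac{6\log m}{T(w)}}\right\}-1
  \;\le\;\tcl_1(G)\;\le\;\tcl(G)\;\le\;\Phi .
\]
\end{theorem}

The upper bound here is from~\cite{CV12}. The lower bound shows that $\Phi$ is
always accurate to a polynomial factor, and to a factor $2+o(1)$ when
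$T(w)\gg\log m$. We do not sharpen the known bounds for the grid itself, and we
leave open whether graphs of bounded degree admit an approximation scheme.

\subsection{Techniques}

As in~\cite{CV12,DFGX18}, we first reduce the transience class to voltages.
Up to an additive $O(\log m)$, its logarithm is the diameter of $G$ in the
Green distance of~\cite{BB07}. We study this distance with classical tools from
analysis. Upper bounds on $g$ come from Agmon's method of exponential
weights~\cite{Agm82}; see~\cite{KP21,Ste22} for versions on graphs. For lower
bounds we take the geometric mean of two Green functions, as in the
construction of optimal Hardy weights~\cite{DFP14}. Maz'ya's
inequality~\cite{Maz11} then converts quadratic forms into capacities.

In the plane we use duality twice. A level line of the potential of a path
gives a short detour around that path. Conversely, the stream function of a
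flow, familiar from square tilings~\cite{BSST40}, locates a path of small
capacity. Related comparisons between harmonic measure and extremal length,
under geometric assumptions on the embedding, appear in~\cite{Che16}.

The hardness results use the integrality that voltages ignore. A variant of the
least action principle~\cite{FLP10} expresses $\tcl(G)$ exactly as a knapsack
problem with congruence constraints. Cycles in the graph let us prescribe these
congruences, and we encode a formula in them by Chinese remaindering, as
in~\cite{SM73}. For inapproximability we combine the PCP theorem with
derandomized products~\cite{AFWZ95}. The adversary must then activate many
sources while keeping a large set of sites almost untouched.

\section{Preliminaries}\label{sec:prelim}

\subsection{Abelian Sandpile Model}

Let $G$ be a finite loopless multigraph with a sink $s$ of positive degree. We
assume that $|V|\ge2$ and that $G-s$ is connected, so $m\ge\max\{2,|V|\}$. Let
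$a_{xy}$ be the number of edges between $x$ and $y$, and let
$\deg_F(x)=\sum_{y\in F}a_{xy}$. The reduced Laplacian $L$ is the $V\times V$
matrix with $L_{xx}=\deg(x)$ and $L_{xy}=-a_{xy}$. Functions on $V$ are
extended by zero at the sink.

A \emph{configuration} is a vector $\eta\in\Z_{\ge0}^V$, with
$|\eta|=\sum_x\eta(x)$ grains. It is stable if $\eta\le\smax$, where
$\smax(x)=\deg(x)-1$. Its stabilization is $\eta^\circ=\eta-Lu$, where the
\emph{odometer} $u(x)$ counts the topplings of $x$. Neither $\eta^\circ$ nor
$u$ depends on the order of topplings.

\begin{fact}[\cite{Dha90,HLMPPW08}]
A stable configuration $\sigma$ is transient (not recurrent) if and only if it
has a \emph{forbidden set}, that is, a nonempty $F\subseteq V$ with
$\sigma(x)<\deg_F(x)$ for all $x\in F$. If $\eta^\circ$ is recurrent and
$\eta'\ge\eta$, then $(\eta')^\circ$ is recurrent.
\end{fact}

\begin{definition}
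The transience class $\tcl(G)$ is the maximum of $|\eta|$ over configurations
for which $\eta^\circ$ is transient. The same maximum over configurations
supported on one site is $\tcl_1(G)$.
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:untoppled}
Let $\eta$ have odometer $u$, and let $F$ be a forbidden set of $\eta^\circ$.
Then $Z=\{x\in F:u(x)=0\}$ is nonempty, and
\[
  \sum_{x\in V}a_{xy}\max\{u(x)-1,0\}<\deg_Z(y)\qquad\text{for all }y\in Z.
\]
\end{lemma}

\begin{lemma}\label{lem:mass}
If $\sigma$ is recurrent and $h\ge0$, then
$\sum_x h(x)\sigma(x)\ge\sum_{xy}\min\{h(x),h(y)\}$, where the last sum is over
the edges of $G$.
\end{lemma}

\subsection{Electrical Networks}

We use standard facts from~\cite{LP16}. For an edge $e=xy$, oriented
arbitrarily, put $\nabla\phi(e)=\phi(x)-\phi(y)$ and
$\mu_\phi(e)=\min\{\phi(x),\phi(y)\}$. The energy of $\phi$ is
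$\En(\phi)=\phi^{\top}L\phi=\sum_e\nabla\phi(e)^2$. The capacity $\Cp(A)$ is
the least energy of a function that is at least $1$ on $A$. It is attained by
the \emph{potential} of $A$, whose value at $x$ is the probability that a
random walk from $x$ hits $A$ before $s$. We write $\pi_w$ for the potential
of $\{w\}$.

Let $g=L^{-1}$ and $g_w=g(\cdot,w)$. The matrix $g$ is symmetric with positive
entries, and
\begin{equation}\label{eq:basic}
  g(v,w)=\pi_w(v)g(w,w),\qquad \frac1m\le g(w,w)\le m,\qquad
  1\le T(w)=\sum_x\deg(x)g_w(x)\le 2m\,g(w,w).
\end{equation}
Since $Lg_w\ge0$, adjacent sites satisfy
\begin{equation}\label{eq:harnack}
  g_w(x)\ge g_w(y)/\deg(x).
\end{equation}
The \emph{Green distance} and its diameter are
\[
  \delta(v,w)=\log\frac{\sqrt{g(v,v)g(w,w)}}{g(v,w)},\qquad
  \delta(G)=\max_{v,w}\delta(v,w).
\]
We also need a dyadic form of Maz'ya's inequality, proved in
Appendix~\ref{app:prelim}.

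\begin{lemma}\label{lem:mazya}
If $\phi\ge0$, then $\sum_{j\in\Z}4^j\Cp(\{\phi\ge2^j\})\le4\En(\phi)$.
\end{lemma}

\section{Bounding the Transience Class by Voltages}\label{sec:electric}

In this section we give an exact formula for $\tcl(G)$, and then compare it
with $\Phi$ and $\delta(G)$.

\subsection{Removing the Dynamics}

Call a configuration $\eta$ \emph{feasible at $w$} if $\xi=g(\eta-\smax)$ is an
integer vector and $\xi(w)<0$.

\begin{lemma}\label{lem:exact}
The transience class is the maximum of $|\eta|$ over configurations that are
feasible at some site.
\end{lemma}

\begin{proof}
Suppose that $\eta_0$ has odometer $u$ and that $\eta_0^\circ$ has a forbidden
set $F$. By Lemma~\ref{lem:untoppled}, $\xi=u-\one_F$ has a negative entry.
Also $\eta_0-L\xi=\eta_0^\circ+L\one_F\le\smax$. Hence $\eta=\smax+L\xi$ is
feasible and satisfies $\eta\ge\eta_0$.

Conversely, let $\eta=\smax+L\xi$ be feasible, with odometer $u$. The integer
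vector $\zeta=\xi-u$ has a negative minimum, attained on some set $F$. For
$x\in F$, every edge leaving $F$ from $x$ contributes at most $-1$ to
$(L\zeta)(x)$. Since $\eta^\circ=\smax+L\zeta$, we get
$\eta^\circ(x)\le\deg_F(x)-1$. So $F$ is forbidden.
\end{proof}

If $\eta$ is feasible at $w$, then
$\sum_xg_w(x)\eta(x)<\sum_xg_w(x)\smax(x)\le T(w)$. Therefore
\begin{equation}\label{eq:upper}
  |\eta|\le T(w)/\min_v g(v,w).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:electric}}

\begin{proof}
The upper bound is Lemma~\ref{lem:exact} with~\eqref{eq:upper}. For the lower
bounds, fix any sites $v,w$ and put $h=g_w$. Adding $N=\tcl_1(G)+1$ grains at
$v$ produces a recurrent configuration $\sigma=N\one_v-Lu$. Pairing with $h$
and using Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:lower}
  Ng(v,w)\ge\sum_xh(x)\sigma(x)\ge\sum_e\mu_h(e)=\frac12\Big(T(w)-\sum_e|\nabla h(e)|\Big).
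\end{equation}
By~\eqref{eq:harnack}, an inner edge at $w$ has $\mu_h(e)\ge g(w,w)/m$. So
\begin{equation}\label{eq:crude}
  N\ge\frac{g(w,w)}{m\,g(v,w)}\ge\frac{T(w)}{2m^2g(v,w)},
\end{equation}
which is the first lower bound.

For the second, note that for $0\le t<h(w)$ the edges leaving $\{h>t\}$ carry
total current $1$. If an edge has endpoint values $a\le b$, then
$(b-a)^2/(a+b+1/m)\le(b-a)\int_a^b dt/(t+1/m)$. Summing over edges gives
\[
  \sum_{e=xy}\frac{\nabla h(e)^2}{h(x)+h(y)+1/m}\le\int_0^{h(w)}\frac{dt}{t+1/m}
  \le\log(1+m^2)\le3\log m .
\]
The denominators on the left add up to $T(w)+1\le2T(w)$. By Cauchy--Schwarz,
$\sum_e|\nabla h(e)|\le\sqrt{6T(w)\log m}$. Substituting in~\eqref{eq:lower}
completes the proof.
\end{proof}

Apply~\eqref{eq:crude} to a pair attaining $\delta(G)$, ordered so that
$g(w,w)\ge g(v,v)$. Also $\Phi\le2m^2e^{\delta(G)}$ by~\eqref{eq:basic}. We
obtain
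\begin{equation}\label{eq:reduction}
  e^{\delta(G)}/m\le\tcl(G)+1\le3m^2e^{\delta(G)}.
\end{equation}

\section{Characterizing Polynomial Transience}\label{sec:general}

By~\eqref{eq:reduction}, it suffices to compare $\delta(G)$ with $\Lambda(G)$
and $\Gamma(G)$. For $f\colon V\to\R$, let $L_f=e^fLe^{-f}$, where $e^{\pm f}$
denotes a diagonal matrix. Then
\[
  \phi^\top L_f\phi=\En(\phi)-Q_f(\phi),\qquad
  Q_f(\phi)=2\sum_{xy\text{ inner}}\big(\cosh(f(x)-f(y))-1\big)\phi(x)\phi(y).
\]
Call $f$ \emph{tame} if $Q_f(\phi)\le\En(\phi)$ for all $\phi$. Testing with
the potential of a set $A$ shows that every tame $f$ satisfies
\begin{equation}\label{eq:tamecap}
  \sum_{e\subseteq A}\nabla f(e)^2\le\sum_{e\subseteq A}4\sinh^2\frac{\nabla f(e)}2\le\Cp(A).
\end{equation}

\subsection{Measuring the Green Distance}

\begin{lemma}\label{lem:agmon}
If $f$ is tame, then $|f(v)-f(w)|\le\delta(v,w)+\log2$ for all sites $v,w$.
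\end{lemma}

\begin{proof}
The symmetric part of $L_f$ is positive semidefinite, and hence so is the
symmetric part of $L_f^{-1}=e^fge^{-f}$. The latter has entries
$g(x,y)\cosh(f(x)-f(y))$. Its $2\times2$ minor on $\{v,w\}$ gives
$\cosh(f(v)-f(w))\le e^{\delta(v,w)}$.
\end{proof}

For distinct sites $v,w$, define
\begin{equation}\label{eq:optimal}
  f=\frac12\log\frac{g_v}{g_w},\qquad \phi=\sqrt{\frac{g_vg_w}{g(v,w)}},\qquad
  \theta(x,y)=\frac{g_v(x)g_w(y)-g_w(x)g_v(y)}{g(v,w)}.
\end{equation}

\begin{lemma}\label{lem:optimal}
Write $\delta=\delta(v,w)$. The function $f$ in~\eqref{eq:optimal} is tame, and
$f(v)-f(w)=\delta$. The function $\theta$ is a unit flow from $v$ to $w$ on the
inner edges, and $\En(\phi)\le1+\delta/2$. If all sites have degree at most
$d$, then
\[
  \sum_{e\text{ inner}}\theta(e)^2/\mu_\phi(e)^2\le2d^2\delta .
\]
\end{lemma}

\begin{proof}
The identity $f(v)-f(w)=\delta$ is immediate. We have
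$e^f\phi=g_v/\sqrt{g(v,w)}$ and $e^{-f}\phi=g_w/\sqrt{g(v,w)}$. So the
symmetric part $S$ of $L_f$ satisfies $S\phi\ge0$ and $\phi^\top S\phi=1$. Its
off-diagonal entries are nonpositive, so for every $\psi$,
\[
  \psi^\top S\psi=\sum_x\frac{(S\phi)(x)}{\phi(x)}\psi(x)^2+
  \sum_{\{x,y\}}|S_{xy}|\phi(x)\phi(y)\Big(\frac{\psi(x)}{\phi(x)}-\frac{\psi(y)}{\phi(y)}\Big)^2\ge0 .
\]
Thus $f$ is tame.

From $\sum_ya_{xy}g_w(y)=\deg(x)g_w(x)-\one_w(x)$ and the same identity for
$g_v$, the net outflow of $\theta$ at $x$ is $\one_v(x)-\one_w(x)$. Hence
$\sum_e\theta(e)\nabla f(e)=\delta$. On an inner edge $e=xy$ with
$t=\nabla f(e)$, we have $\theta(e)=2\phi(x)\phi(y)\sinh t$. The inequality
$2(\cosh t-1)\le t\sinh t$ now gives $\En(\phi)=1+Q_f(\phi)\le1+\delta/2$.

Under the degree bound, \eqref{eq:harnack} gives $|t|\le\log d$ and
$\phi(x)\phi(y)\le d\mu_\phi(e)^2$. So
$\theta(e)^2/\mu_\phi(e)^2\le2d\,\theta(e)\sinh t\le2d^2\theta(e)t$, and we sum
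over $e$.
\end{proof}

\begin{lemma}\label{lem:lengths}
If $\ell$ is admissible and $|\nabla f|\le\ell/8$ on inner edges, then $f$ is
tame.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $|\phi|$ does not decrease $Q_f$ and does not increase
$\En$, so assume $\phi\ge0$. On an inner edge $xy$, put $b=\cosh\nabla f-1$ and
$\mu=\mu_\phi$. Then $b+b^2\le\sinh^2\nabla f\le(\sinh^2\ell)/64$, and
\[
  2b\,\phi(x)\phi(y)=2b\mu^2+2b\mu|\nabla\phi|\le2(b+b^2)\mu^2+\tfrac12|\nabla\phi|^2 .
\]
Edges with $2^j\le\mu<2^{j+1}$ lie inside $\{\phi\ge2^j\}$. By admissibility
and Lemma~\ref{lem:mazya},
\[
  \sum_e\mu^2\sinh^2\ell\le\sum_j4^{j+1}\Cp(\{\phi\ge2^j\})\le16\En(\phi).
\]
Therefore $Q_f(\phi)\le(\frac{2\cdot16}{64}+\frac12)\En(\phi)=\En(\phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $f$ as in~\eqref{eq:optimal}, the lengths $|\nabla f|/2$ are admissible
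by~\eqref{eq:tamecap}. Hence $\Lambda(G)\ge\delta(G)/2$. If $\ell$ is
admissible, then one eighth of the $\ell$-distance from a fixed site is tame by
Lemma~\ref{lem:lengths}. So $\Lambda(G)\le8(\delta(G)+\log2)$ by
Lemma~\ref{lem:agmon}. The bounds on $\tcl(G)$ follow
from~\eqref{eq:reduction}.

Given a routing from $v$ to $w$ and admissible lengths $\ell$, the distance
from $v$ to $w$ is at most $\sum_e|\theta(e)|\ell(e)$. By Cauchy--Schwarz in
each class, this is at most the cost. Thus $\Lambda(G)\le\Gamma(G)$.

Finally, take $\theta$ and $\phi$ from~\eqref{eq:optimal}, with classes
$E_j=\{e:2^j\le\mu_\phi(e)<2^{j+1}\}$. By Cauchy--Schwarz and
Lemmas~\ref{lem:mazya} and~\ref{lem:optimal}, the cost is at most
\[
  \Big(\sum_j4^j\Cp(\{\phi\ge2^j\})\Big)^{1/2}\Big(\sum_j4^{-j}\sum_{e\in E_j}\theta(e)^2\Big)^{1/2}
  \le\sqrt{(4+2\delta)\,8d^2\delta}\le4d(\delta+1).
\]
Since $\delta\le2\Lambda(G)$, this proves the last claim.
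\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Deleting edges at the sink lowers all capacities, so it cannot increase
$\Lambda$. Now suppose that multiplicities change by factors between $1/K$ and
$K$. Given admissible lengths $\ell$, replace the lengths of parallel edges by
their minimum. Then $\ell/K$ is admissible in the new graph, because
$\sinh^2(\ell/K)\le K^{-2}\sinh^2\ell$. By symmetry, $\Lambda$ changes by a
factor of at most $K$. For the last claim, route an electrical flow as a single
class and use $\Cp(V)=k$.
\end{proof}

\section{Planar Graphs}\label{sec:planar}

Let $G$ be as in Theorem~\ref{thm:planar}. A \emph{bond} is an edge cut whose
two sides are both connected. The bonds of $G$ are exactly the cycles of its
planar dual. We compare $\delta(v,w)$ with capacities of paths in both
directions.

\subsection{Upper Bounding the Green Distance}

\begin{lemma}\label{lem:planarupper}
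For every path $\gamma$ from $v$ to $w$, we have
$\delta(v,w)\le8q\Cp(\gamma)+6\log m$.
\end{lemma}

\begin{proof}
Assume $v\ne w$, and take $f$ from~\eqref{eq:optimal}. Let $\psi$ be the
potential of $\gamma$, and put $k=\Cp(\gamma)=\En(\psi)$. For $1/2\le t<1$, let
$A_t=\{\psi>t\}$. The test function $2\psi$ gives $\Cp(A_{1/2})\le4k$.

By the maximum principle, every component of $A_t$ meets $\gamma$, and every
component of its complement contains $s$. So the edges leaving $A_t$ form a
bond. Let $B_t$ be the set of their endpoints in $A_t$, and call a face
\emph{crossed} if it lies on the corresponding dual cycle. The boundary walk of
a crossed face traverses the bond exactly twice, and one of the two remaining
arcs lies in $A_t$. Following the dual cycle, we can therefore join any two
sites of $B_t$ using only edges that lie inside $A_t$ and on crossed faces.
Hence the values of $f$ on $B_t$ differ by at most
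\[
  \lambda_t=\sum_{F\text{ crossed}}\ \sum_{e\in\partial F,\ e\subseteq A_{1/2}}|\nabla f(e)| .
\]
A face $F$ is crossed for a set of $t$ of measure at most
$\sum_{e\in\partial F}|\nabla\psi(e)|$. Each face has length at most $q$, and
each edge has two sides. So Cauchy--Schwarz and~\eqref{eq:tamecap} give
\[
  \int_{1/2}^1\lambda_t\,dt\le q\Big(2\sum_{e\subseteq A_{1/2}}\nabla f(e)^2\Big)^{1/2}\big(2\En(\psi)\big)^{1/2}\le4qk .
\]
Fix $t$ with $\lambda_t\le8qk$.

A random walk from $v$ must visit $B_t$ before the sink, so some $b\in B_t$ has
$\pi_b(v)\ge1/m$. Then $\delta(v,b)\le2\log m$ by~\eqref{eq:basic}, and
$|f(v)-f(b)|\le3\log m$ by Lemma~\ref{lem:agmon}. The same argument applies to
$w$. Thus $\delta(v,w)=f(v)-f(w)\le8qk+6\log m$.
\end{proof}

\subsection{Lower Bounding the Green Distance}

\begin{lemma}\label{lem:planarlower}
Any two sites $v,w$ are joined by a path $\gamma$ with
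$\Cp(\gamma)\le800d^4(1+\delta(v,w))$.
\end{lemma}

\begin{proof}
If $v=w$, use $\Cp(\{v\})\le d$. Otherwise take $\theta$ and $\phi$
from~\eqref{eq:optimal}, with $\theta=0$ on edges at the sink. The net flow
across any bond is $0$ or $\pm1$. So there is a function $\tau$ from faces to
$\R/\Z$ that increases by $\theta(e)$ when one crosses $e$ from right to left.
It is constant on the faces at $s$, and we normalize it to vanish there.
Writing $\|\cdot\|$ for the distance to $\Z$, define
\[
  \omega(x)=\sum_{e\ni x}|\theta(e)|,\qquad
  \rho(x)=\omega(x)+\max_{F\ni x}\|\tau(F)\| .
\]
Both functions vanish at $s$. Every face $F$ at $x$ satisfies
$\|\tau(F)\|\le\rho(x)\le\|\tau(F)\|+2\omega(x)$. Hence
\begin{equation}\label{eq:rho}
  |\rho(x)-\rho(y)|\le2\omega(x)+2\omega(y)\qquad\text{for every edge }xy.
\end{equation}

The set $U=\{\rho\ge1/4\}$ contains $v$ and $w$, since $\omega\ge1$ at both. We
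claim that it contains a path between them. If not, let $A$ be the component of
$v$ in $U$, and let $B$ be the component of $w$ in $G-A$. The edges leaving $B$
form a bond, and each has an endpoint outside $U$. For such an edge we have
$|\theta(e)|<1/4$, and $\|\tau\|<1/4$ on both adjacent faces. Lift $\tau$ to
$(-1/4,1/4)$ along the dual cycle. Each increment of the lift differs from the
corresponding value of $\theta$ by an integer of absolute value less than
$3/4$, so the two are equal. The net flow across the bond is therefore zero.
This is impossible, because the bond separates $v$ from $w$.

Let $\gamma\subseteq U$ be a path from $v$ to $w$. The function
$\chi=\min\{1,\phi+4\rho\}$ equals $1$ on $\gamma$ and $0$ at $s$. If
$\phi\ge1$ at an endpoint of an edge $xy$, then $|\nabla\chi|\le|\nabla\phi|$
on that edge. Otherwise $|\nabla\chi|\le|\nabla\phi|+8\omega(x)+8\omega(y)$
by~\eqref{eq:rho}. Write $\delta=\delta(v,w)$. By Lemma~\ref{lem:optimal},
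\[
  \sum_{x:\phi(x)<1}\omega(x)^2\le2d\sum_{e:\mu_\phi(e)<1}\theta(e)^2\le4d^3\delta .
\]
Therefore
$\Cp(\gamma)\le\En(\chi)\le3\En(\phi)+192d\cdot4d^3\delta\le800d^4(1+\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

\begin{proof}
Lemmas~\ref{lem:planarupper} and~\ref{lem:planarlower} give
$\kappa(G)/(800d^4)-1\le\delta(G)\le8q\kappa(G)+6\log m$. Now
apply~\eqref{eq:reduction}.
\end{proof}

The bound on the faces cannot be dropped. Join each site of an $n$-site path to
the sink by its own path of length $n$. Then $\kappa(G)\le3$. However, taking
$\sinh^2\ell=1/n$ on the original path and $\ell=0$ elsewhere shows that
$\Lambda(G)=\Omega(\sqrt n)$.

\section{Computing the Transience Class}\label{sec:npc}

We reduce from 3SAT, with three distinct variables in each clause. The graph
will have two equally cheap sites at which to add sand. The adversary chooses
how to divide the sand between them, and this one integer encodes a truth
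assignment.

\subsection{Encoding a Formula in a Chain of Cycles}

A \emph{chain} starts at a site $z$ and alternates between paths and cycles.
Each cycle $c_0c_1\cdots c_{q-1}$ is entered by a bridge at $c_0$ and left by a
bridge at the adjacent site $c_{q-1}$. At the sites of the chain other than
$z$, the relation $\eta=\smax+L\xi$ reads
\begin{equation}\label{eq:chain}
  \sum_{y\sim x}\big(\xi(y)-\xi(x)\big)=\deg(x)-1-\eta(x).
\end{equation}
Let $j$ be the increment of $\xi$ along the first edge. Given integers
$\xi(z)$ and $j$ and a configuration $\eta$, these equations determine $\xi$
successively along the chain.

Consider a cycle of length $q$, and let $D$ be the total of $\eta$ over the
sites strictly between $z$ and this cycle. The increment along the entering
bridge is $\iota=j+\sum_x(\deg(x)-1)-D$, with the sum over the same sites.
Solving~\eqref{eq:chain} around the cycle gives
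\[
  q\big(\xi(c_1)-\xi(c_0)\big)=\iota+2-\eta(c_0)-\sum_{i=1}^{q-2}(q-1-i)\big(1-\eta(c_i)\big).
\]
So $\xi$ is integral if and only if, for every cycle, $q$ divides the right
side. Each extra site on the path before the cycle raises $\iota$ by one. By
giving that path between $1$ and $q$ sites, we can make the divisibility
condition equivalent to
\begin{equation}\label{eq:congruence}
  j-D\equiv a+\sum_{i=0}^{q-1}(i+1)\eta(c_i)\pmod q
\end{equation}
for any prescribed residue $a$.

\begin{lemma}\label{lem:chain}
Given a formula, one can construct in polynomial time positive integers $k$ and
$\Pi$ and a chain of integer resistance $R_0$ with the following properties.
\begin{itemize}
\item If the formula is unsatisfiable, then every integral solution
of~\eqref{eq:chain} has more than $6k$ grains on the chain.
\item If it is satisfiable, then for every integer $\xi(z)$ there is an integral
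solution with $1\le j\le\Pi$ that has $6k$ grains on the chain, at most one per
site.
\end{itemize}
\end{lemma}

\begin{proof}
Assign the first primes to the variables, and let $\Pi$ be $8$ times their
product. For a clause with primes $p,p',p''$, put $q=8pp'p''$. Let
$s_1,\dots,s_7$ be the residues modulo $pp'p''$ whose reductions are the seven
satisfying assignments in $\{0,1\}^3$. A \emph{block} for this clause consists
of seven cycles of length $q$ and the paths preceding them. Use $q$ blocks for
each clause, and let $k$ be the total number of blocks. A cycle has resistance
$(q-1)/q$, so $R_0$ is an integer. For cycle $h$ of block $t$, prescribe
\[
  a=8s_h-6(t-1)-(h-1).
\]

Suppose that a block holds at most six grains and that two of its cycles
$h<h'$ hold none. Let $\beta$ be the number of grains between them.
Subtracting their congruences gives $h'-h-\beta\equiv8(s_{h'}-s_h)\pmod q$. The
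left side lies in $[-5,6]$ and is divisible by $8$, so it is zero. Then
$s_h=s_{h'}$, a contradiction. Hence every block holds at least six grains. If
it holds exactly six, then one cycle is empty and each other cycle holds one
grain.

Thus, if the chain holds at most $6k$ grains, the empty cycle $h$ of block $t$
has $D=6(t-1)+(h-1)$. So $j\equiv8s_h\pmod q$, and the residues of $j/8$
modulo the primes satisfy every clause.

Conversely, given a satisfying assignment, choose $j\in[1,\Pi]$ divisible by
$8$ such that $j/8$ has these residues. In each block, leave empty the cycle
with $j\equiv8s_h$. Put one grain on each other cycle, at the position that
solves~\eqref{eq:congruence}.
\end{proof}

\subsection{Building the Graph}

Let $R=(6k+2)R_0$, and choose the least $n\ge2$ with $2^n>\Pi$. The graph $G$
consists of the following parts.
\begin{itemize}
\item A \emph{spine} $y_1y_2\cdots y_nz$, with each $y_i$ joined to the sink.
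\item The chain of Lemma~\ref{lem:chain}, starting at $z$ and continued by a
path of $R-R_0$ edges to a site $v_1$.
\item A path of $R$ edges from $z$ to a site $v_2$. Both $v_1$ and $v_2$ are
joined to the sink.
\item A \emph{tail} of $P=40m_0^3$ edges from $y_1$ to a leaf $w^*$, where
$m_0$ is the number of edges in the first three parts. Its $P$ new sites are
the tail sites.
\end{itemize}
Since $G-s$ is outerplanar, $G$ is planar. It is simple, and its sites have
degree at most $3$. Put
\[
  g_0=g(y_1,z),\qquad T'(w)=\sum_xg_w(x)\smax(x),\qquad B=(T'(w^*)-1)(R+1)/g_0 .
\]
These numbers are computable in polynomial time. The tail site at distance $i$
from $y_1$ has $g_{w^*}\ge i$, so $B\ge P^2/(4g_0)$. Since $g_0\le1$, we also
have $6kR<B/2$.

\begin{lemma}\label{lem:offtail}
If $\eta$ is feasible at a site $w$ that is not a tail site, then $|\eta|<B/2$.
\end{lemma}

\begin{proof}
Let $y,y'$ be spine sites, with $y$ no farther from $y_1$ than $y'$ is. Then
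$g_0=\pi_y(y_1)\,g(y,y')\,\pi_{y'}(z)\le g(y,y')$. A walk from any site reaches
the nearest spine site before the sink with probability at least $1/(R+1)$.
Hence every entry of $g$ is at least $g_0/(R+1)^2\ge g_0/m_0^2$. Also
$g(w,w)\le m_0$, so $T(w)\le4Pm_0$. By~\eqref{eq:upper},
$|\eta|\le4Pm_0^3/g_0<B/2$.
\end{proof}

Now let $w$ be a tail site. Both branches at $z$ have resistance $R+1$ to the
sink, so $g_w(v_1)=g_w(v_2)=g_0/(R+1)$. This is the minimum of $g_w$. Write
$g_w(x)=(1+r_w(x))g_0/(R+1)$. Then $r_w\ge0$, and $R-R_0\le r_w\le R$ on the
chain. If $\eta=\smax+L\xi$, pairing with $g_w$ gives
\begin{equation}\label{eq:payoff}
  |\eta|=\frac{(T'(w)+\xi(w))(R+1)}{g_0}-\sum_xr_w(x)\eta(x).
\end{equation}
Moreover $g_w\le g_{w^*}$, so $T'(w)\le T'(w^*)$.

\subsection{Proof of Theorem~\ref{thm:npc}}

\begin{proof}
In any graph, \eqref{eq:basic} and~\eqref{eq:harnack} give $\Phi\le2m^{|V|}$.
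So a feasible configuration is a certificate of polynomial size, and the
problem is in NP by Lemma~\ref{lem:exact}. We show that the graph above has
$\tcl(G)\ge B-6kR$ if and only if the formula is satisfiable.

Suppose that it is unsatisfiable, and let $\eta$ be feasible at $w$. If $w$ is
not a tail site, then $|\eta|<B-6kR$ by Lemma~\ref{lem:offtail}. Otherwise
Lemma~\ref{lem:chain} and~\eqref{eq:payoff} give
$|\eta|\le B-(6k+1)(R-R_0)<B-6kR$.

Suppose that it is satisfiable. Set $\xi(w^*)=-1$, and require $\eta=0$ on the
tail and the spine. Starting from $w^*$, this determines integer values of
$\xi$ up to $z$. The increments along the tail are $0,1,2,\dots$, so
$\xi(y_1)\ge0$. At $y_i$ the increment grows by $\xi(y_i)+2$, so
$\xi(y_i)+2\ge2^i$ by induction. The equation at $z$ requires the first
increments along the two branches to add up to $J=\xi(z)-\xi(y_n)+2$, and
$J\ge2^n>\Pi$.

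On the chain, use the solution from Lemma~\ref{lem:chain}, with first increment
$j\in[1,\Pi]$. On the other branch use first increment $J-j\ge1$. Extend $\xi$
to $v_1$ and $v_2$ by requiring $\eta=0$ at the remaining sites before them.
By~\eqref{eq:chain}, $\xi$ is subharmonic inside each branch, and it increases
along the first edge. So its maximum on the branch is at $v_i$, and this
maximum is positive. It follows that $\eta(v_i)=1+(L\xi)(v_i)\ge0$. Thus $\eta$
is a configuration, it is feasible at $w^*$, and $|\eta|\ge B-6kR$
by~\eqref{eq:payoff}.
\end{proof}

\section{Approximating the Transience Class}\label{sec:inapprox}

We first prove hardness of a combinatorial problem, and then simulate that
problem with a sandpile.

\subsection{A Gap Problem}

A \emph{conflict system} consists of a set $I$ partitioned into groups
$I_1,\dots,I_N$, a set $X$, and a set of conflicting pairs in $I\times X$. For
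$S\subseteq I$, let $\hit(S)$ be the number of groups that meet $S$. Let
$\free(S)$ be the number of elements of $X$ in conflict with no element of $S$.
Put
\[
  \opt=\max_{S\subseteq I}\min\{\hit(S),\free(S)\}.
\]

We use two standard results; see~\cite{AB09}. By the PCP theorem, for some
$\varepsilon>0$ it is NP-hard to distinguish satisfiable 3CNF formulas from
those in which every assignment satisfies at most a $1-\varepsilon$ fraction of
the clauses. Also, for each $\lambda>0$ there is an $r$ such that, given $p$,
one can construct in polynomial time an $r$-regular multigraph on $p$ vertices
whose nontrivial normalized eigenvalues have absolute value at most $\lambda$.
The following estimate is proved in Appendix~\ref{app:walk}.

\begin{lemma}\label{lem:walk}
Let $c_1,\dots,c_k$ be a stationary random walk on such a graph. If $\omega$
takes values in $[0,7]$ and has mean $\bar\omega$, then
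$\mathbb E\prod_i\omega(c_i)\le(\bar\omega+7\lambda)^k$.
\end{lemma}

\begin{lemma}\label{lem:gap}
There is a constant $c_0>0$ such that it is NP-hard to distinguish conflict
systems with $\opt=N$ from those with $\opt\le N^{1-c_0}$, even when $|I|$ and
$|X|$ are bounded by a fixed polynomial in $N$.
\end{lemma}

\begin{proof}
Take a formula with $p$ clauses. Put $\alpha=\varepsilon/8$,
$\lambda=\alpha/14$, and $k=\lceil\log_2p\rceil$, and place an expander as
above on the clauses. There are $N=pr^{k-1}$ walks on $k$ clauses. Let $I$ and
$X$ each consist of all walks decorated with a satisfying local assignment for
each of their $k$ clauses. Group $I$ by the underlying walk. Elements of $I$
and $X$ conflict if a local assignment of one disagrees with a local assignment
of the other on some variable. We have $|I|=|X|\le7^kN$. Restricting a
satisfying assignment to all walks gives $\opt=N$.

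Now suppose that every assignment satisfies at most $(1-\varepsilon)p$ clauses.
Fix $S\subseteq I$, and let $C$ be the set of clauses occurring in $S$. If
$|C|\le(1-\alpha)p$, then Lemma~\ref{lem:walk} with $\omega=\one_C$ gives
$\hit(S)\le N(1-\alpha/2)^k$.

Otherwise, let $\omega(c)\le7$ count the satisfying local assignments of $c$
that disagree with nothing in $S$. Then
$\free(S)=N\,\mathbb E\prod_i\omega(c_i)$, and $\omega\le1$ on $C$. Give each
variable occurring in $S$ one of the values it takes there. This satisfies
every $c\in C$ with $\omega(c)=1$. Hence
$\bar\omega\le1-\varepsilon+7\alpha=1-\alpha$, and
$\free(S)\le N(1-\alpha/2)^k$.

Since $N\le(2r)^k$, in both cases the bound is at most $N^{1-c_0}$ for a
constant $c_0>0$.
\end{proof}

\subsection{Building the Graph}

Given a conflict system with $N\ge3$, let $b=\max\{|I|,|X|,N\}$ and set
\[
  M=2b^3,\qquad K=4b^2,\qquad W=2bM,\qquad \Delta=2bWM,\qquad D=2b\Delta(\Delta+1).
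\]
The sites are the \emph{inputs} $I$, the \emph{core} $X$, and one \emph{gate}
for each group. The inner edges have the following multiplicities.
\begin{center}
\begin{tabular}{ll}
input--input & $0$\\
input--core & $K$ if they conflict, and $1$ otherwise\\
input--gate & $bW$ if the input is in the gate's group, and $W$ otherwise\\
core--core & $2M$\\
core--gate and gate--gate & $W$
\end{tabular}
\end{center}
Every site has at most $2b^2W\le\Delta/2$ inner edges. Add edges to the sink so
that inputs have degree $D$ and all other sites have degree $\Delta$. The
resulting graph has $m\le b^{O(1)}$ edges.

\begin{lemma}\label{lem:yes}
If $\opt=N$, then $\tcl(G)\ge DMN$.
\end{lemma}

\begin{proof}
Choose one input from each group so that $N$ core sites conflict with none of
them. Put $DM$ grains on each chosen input, and topple each of them $M$ times.
A gate receives $bWM+(N-1)WM<\Delta$ grains, and a core site receives at most
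$KNM<\Delta$. So the result is stable. The $N$ conflict-free core sites hold
$NM<2M(N-1)$ grains each, and therefore form a forbidden set.
\end{proof}

\begin{lemma}\label{lem:no}
We have $\tcl(G)\le DM(4\opt+2)$ and $\tcl_1(G)\le5DM$.
\end{lemma}

\begin{proof}
Let $\eta^\circ$ be transient, and let $u$ be the odometer of $\eta$. Put
$u'=\max\{u-1,0\}$ and $t=\sum_{i\in I}u'(i)$. Lemma~\ref{lem:untoppled} gives
a nonempty set $Z$ of untoppled sites with
\begin{equation}\label{eq:Z}
  \sum_xa_{xy}u'(x)<\deg_Z(y)\qquad\text{for all }y\in Z.
\end{equation}
A gate or core site $x$ is adjacent to all other sites, so~\eqref{eq:Z} forces
$u(x)\le\Delta$. Every site satisfies $\eta(x)<\deg(x)(u(x)+1)$. So the gates
and the core together start with at most $D$ grains, and
\begin{equation}\label{eq:count}
  |\eta|\le D(t+2b+1)\le D(t+M).
\end{equation}
If $t<M$, then $|\eta|\le2DM$, which is within both bounds.

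Assume $t\ge M$. No gate lies in $Z$, since~\eqref{eq:Z} would then give
$Wt<2b^2W$. The set $Z$ spans an edge, and inputs are pairwise nonadjacent, so
$Y=Z\cap X$ is nonempty. For $y\in Y$,
\[
  \deg_Z(y)\le2M(|Y|-1)+Kb=2M|Y|\le W .
\]
Applying~\eqref{eq:Z} at the sites of $Y$ has three consequences.
\begin{enumerate}
\item[(a)] We have $t<2M|Y|$.
\item[(b)] An input $i$ that conflicts with a site of $Y$ has $u'(i)<W/K<M/b$.
\item[(c)] Each gate has $u'=0$, so it receives fewer than $2\Delta$ grains.
Hence $\sum_{i\in I_j}u(i)<4M$ for every group $I_j$.
\end{enumerate}
Let $S=\{i\in I:u'(i)\ge M/b\}$. By (a) and (b), $t<2M\free(S)$. By (c),
$t\le4M\hit(S)+M$. So $t\le M(4\opt+1)$, and~\eqref{eq:count} gives the first
bound. For the second, (c) shows that an input starts with at most $4DM$
grains, and we saw that any other site starts with at most $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inapprox}}

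\begin{proof}
Apply the construction to the systems of Lemma~\ref{lem:gap}. By
Lemmas~\ref{lem:yes} and~\ref{lem:no}, it is NP-hard to distinguish
$\tcl(G)\ge DMN$ from $\tcl(G)\le6DMN^{1-c_0}$. Since $m\le N^{O(1)}$, this
proves the first claim.

If $\eta^\circ$ is transient, then so is $(\eta(v)\one_v)^\circ$ for every
site $v$. Hence $\tcl(G)\le|V|\tcl_1(G)$. Finally, take $N$ groups of size
one, $|X|=N$, and no conflicts. Then $|V|=3N$, $\tcl(G)\ge DMN$, and
$\tcl_1(G)\le5DM$.
\end{proof}

\appendix

\section{Appendix for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:untoppled}]
Suppose that every site of $F$ topples, and let $x\in F$ be the one whose last
toppling comes first. It later receives at least $\deg_F(x)$ grains, contrary
to the definition of $F$. So $Z$ is nonempty. A site $y\in Z$ keeps everything
it receives, so
\[
  \sum_xa_{xy}u(x)\le\eta^\circ(y)<\deg_Z(y)+\sum_{x\in F\setminus Z}a_{xy}.
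\]
Subtract the last sum from both sides, and use $u\ge1$ on $F\setminus Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Every nonempty $S\subseteq V$ contains a site $x$ with
$\sigma(x)\ge\deg_S(x)$. Removing such sites one at a time shows that
$\sum_{x\in S}\sigma(x)$ is at least the number of edges inside $S$. Apply this
to $S=\{h>t\}$ and integrate over $t>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mazya}]
Let $\phi_j=\min\{\max\{\phi-2^{j-1},0\},2^{j-1}\}$. It equals $2^{j-1}$ on
$\{\phi\ge2^j\}$, so $4^j\Cp(\{\phi\ge2^j\})\le4\En(\phi_j)$. On every edge,
$\sum_j|\nabla\phi_j|=|\nabla\phi|$. Hence $\sum_j\En(\phi_j)\le\En(\phi)$.
\end{proof}

\section{Appendix for Section~\ref{sec:inapprox}}\label{app:walk}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $A$ be the transition matrix and $H$ the diagonal matrix with entries
$\sqrt\omega$. Write $A=J+A'$, where every entry of $J$ is $1/p$ and
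$\|A'\|\le\lambda$. Then $\|HJH\|=\bar\omega$, so
$\|HAH\|\le\bar\omega+7\lambda$. The expectation equals
$p^{-1}(H\one)^\top(HAH)^{k-1}(H\one)$, which is at most
$\bar\omega(\bar\omega+7\lambda)^{k-1}$.
\end{proof}

\end{document}
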